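\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newcommand{\sect}[1]{\bigskip\centerline{\bf #1}\bigskip}
\newcommand{\sub}[1]{\medskip\noindent #1\medskip}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}
\newcommand{\I}{{\rm i}}
\newcommand{\one}{{\bf 1}}
\newcommand{\im}{\mathop{\rm Im}}
\newcommand{\re}{\mathop{\rm Re}}
\newcommand{\eps}{\varepsilon}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf REALIZABLE SOLUTIONS OF THE DUALITY RELATION}
\centerline{\bf FOR TWO-DIMENSIONAL HETEROPHASE SYSTEMS}

\bigskip

\begin{quote}
\footnotesize
The duality relation for the effective conductivity of two-dimensional isotropic $N$-phase systems has many solutions, and not all of them belong to a microstructure. Two realization results are proved for arbitrary $N$. First, a solution is an exact effective conductivity if, in logarithmic variables, it is analytic in the domain required by passivity, its first derivatives have a positive lower bound, and finitely many higher derivatives are small. Second, every monotone solution is reproduced by one hierarchical system with prescribed concentrations, at all contrasts $K$ at once, up to a factor of order $(\ln\ln K)^{N-2}$. Since monotonicity is also necessary, this describes all possible effective conductivities to that accuracy. It is also shown that scaling and duality are the only exact relations between the values of a self-dual mixing law, and that the solution built from the $k$-th moments is realizable precisely for $k\le1$.
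\end{quote}

\sect{1. Introduction}

The conductivity of a mixture of $N$ phases is usually described by a formula $\sigma_e=F(\sigma_1,\dots,\sigma_N)$, with the concentrations $x_j$ as parameters. The same formula is used while the partial conductivities $\sigma_j$ change, for example with temperature, and the sample stays the same. It is therefore important to know which functions $F$ can belong to a fixed microstructure.

In two dimensions every isotropic system obeys the duality relation (DR) of Keller, Dykhne and Mendelson \cite{K,D,Me},
$$
F(\sigma_1,\dots,\sigma_N)\,F(1/\sigma_1,\dots,1/\sigma_N)=1. \eqno(1)
$$
Bulgadaev \cite{B} proposed to obtain the possible forms of $\sigma_e$ by solving (1). He wrote the general solution as
$$
F(\sigma)=\bigl(g(\sigma)/g(1/\sigma)\bigr)^{1/2k}, \eqno(2)
$$
with $g$ homogeneous of degree $k$, and singled out the moment solutions and Lichtenecker's formula \cite{L},
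$$
F_k=\bigl(\langle\sigma^k\rangle/\langle\sigma^{-k}\rangle\bigr)^{1/2k},\qquad F_0=\prod_j\sigma_j^{x_j}. \eqno(3)
$$
Here $\langle\cdot\rangle$ is the average with weights $x_j$. He gave models for $F_0$ and $F_1$ within mean-field type approximations. The physical status of the other solutions was left open.

For $N=2$ the question has a complete answer. The effective conductivity is analytic and has the Herglotz (passivity) property \cite{Be}, and Milton proved that every homogeneous solution of (1) with these properties is a limit of conductivities of hierarchical structures \cite{M86}. For $N\ge3$ this statement is false. The Hashin--Shtrikman expression $\langle(\sigma+\sigma_1)^{-1}\rangle^{-1}-\sigma_1$ has all these properties, but it violates Nesi's bounds when $x_1$ is small \cite{N}.

The known results for $N\ge3$ are mostly necessary conditions: analytic representations \cite{GP,MG} and bounds \cite{N,CG}. There are also algebraic candidates for $\sigma_e$ \cite{F}. Particular formulas are known to be realizable, such as the effective medium approximation \cite{M85} and compositions of two-phase laws. Recent work on Milton's open problems \cite{M20,Bo} treats the conductivity functions of two phases, either anisotropic or in three dimensions. We know of no earlier realization theorem that covers an open set of solutions of (1) for $N\ge3$, or that approximates an arbitrary monotone solution.

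In this paper we prove theorems of both kinds. Section 2 defines realizability and lists its necessary conditions. Section 3 sets up a class of hierarchical models from classical ingredients and settles the solutions (3). In Section 4 we construct log-periodic solutions and their superpositions. These are glued together in Section 5 to realize exactly every increasing analytic solution of small curvature (Statement I). In Section 6 we drop analyticity and smallness, and realize every monotone solution up to a doubly logarithmic factor (Statement II). Section 7 shows that self-dual laws obey no further exact relations (Statement III). Two estimates are placed in the appendices.

\sect{2. Realizability and its necessary conditions}

A {\it cell} is a partition of the unit square into $N\ge2$ measurable sets, occupied by the phases and repeated periodically. Its effective tensor $\hat\sigma$ is defined by
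$$
e\cdot\hat\sigma e=\min_{u\ {\rm periodic}}\int\sigma({\bf r})\,|e+\nabla u|^2\,d{\bf r}. \eqno(4)
$$
We call $F$ {\it realizable} with concentrations $x$ if there is one sequence of cells whose concentrations tend to $x$ and whose tensors tend to $F(\sigma)$ times the unit matrix {\it for all} $\sigma\in(0,\infty)^N$. The limit admits widely separated scales. This is the sense in which the two-phase theorem \cite{M86} holds.

Put $b_j=\ln\sigma_j$, $H(b)=\ln F(\sigma)$ and $\one=(1,\dots,1)$. We apply the word ``realizable'' to $H$ as well. Homogeneity and the DR become
$$
H(b+t\one)=H(b)+t,\qquad H(-b)=-H(b). \eqno(5)
$$
A {\it solution} is any real function on $\R^N$ that satisfies (5). A realizable solution has three more properties.

1) By (4) it is {\it monotone}, that is, nondecreasing in each $b_j$. Together with homogeneity this gives
$$
\min_j(b_j-a_j)\le H(b)-H(a)\le\max_j(b_j-a_j). \eqno(6)
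$$
The same holds for $\ln(e\cdot\hat\sigma e)$ in any cell. For functions obeying (6), convergence on a countable dense set implies locally uniform convergence. A sequence of such functions that is bounded at one point has a convergent subsequence.

2) The bounds $\langle\sigma^{-1}\rangle^{-1}\le F\le\langle\sigma\rangle$ agree to first order at $b=0$, so
$$
x=\nabla H(0). \eqno(7)
$$
Thus the concentrations can be read from $H$ at the end of a construction.

3) It continues holomorphically to the tube
$$
T=\{z\in\mathbb C^N:\ |\im(z_j-z_l)|<\pi\ \hbox{for all }j,l\}. \eqno(8)
$$
Indeed, for $z\in T$ the numbers $\sigma_j=e^{z_j}$ lie in an open half-plane whose edge passes through the origin. There $\hat\sigma_{11}$ is holomorphic, nonzero, and lies in the convex cone spanned by the $\sigma_j$ (see \cite{GP} and \cite[Ch.~18]{M}). So $\im\ln\hat\sigma_{11}$ lies between the least and the greatest $\im z_j$. These logarithms form a normal family, and Vitali's theorem applies to their limit.

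\sect{3. Hierarchical parquet models and the moment solutions}

\sub{1. Networks and parquets.}

A {\it network} is a finite expression $g(\sigma)$ built from elements $w\sigma_j$, $w>0$, by parallel and series connections,
$$
g_1+g_2,\qquad g_1:g_2=(1/g_1+1/g_2)^{-1}.
$$
Let $\cS$ be the set of finite pointwise limits of the functions $\ln g(e^b)$. Its members obey (6), so $\cS$ is closed under further limits. It is invariant under addition of constants and shifts of $b$. It is also invariant under $h(b)\to-h(-b)$, which exchanges the two connections. Finally, for a nonzero positive measure $\mu$,
$$
h_a\in\cS\ \hbox{for all }a\quad\Longrightarrow\quad\ln\int e^{h_a}\,d\mu(a)\in\cS \eqno(9)
$$
whenever the integral converges. This is because, at any finite set of points $b$, the integral is approximated by finite positive sums.

{\it Every odd function in $\cS$ is realizable.} To see this, take a network normalized by $g(\one)=1$. It is either some $\sigma_j$, or a weighted arithmetic or harmonic mean of two smaller normalized networks. Layering two diagonal tensors parallel to the first axis takes the arithmetic mean of their first entries and the harmonic mean of their second entries. Layering in the other direction does the opposite. By induction, there is a hierarchical laminate with the tensor
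$$
{\rm diag}\,\bigl(g(\sigma),\ 1/g(1/\sigma)\bigr).
$$
Fill the black squares of a checkerboard with this laminate, and the white squares with the same laminate turned by $90^\circ$. The result is isotropic by its fourfold symmetry. A planar medium whose local tensors all have the same determinant has an effective tensor with that determinant (\cite{D}, \cite[Ch.~3]{M}). Hence
$$
\sigma_e=\sqrt{g(\sigma)/g(1/\sigma)}. \eqno(10)
$$
For $g=\langle\sigma\rangle$ this is the periodic form of the parquet model of \cite{B}.

By reiterated homogenization, (10) is the limit, at each $\sigma$, of the tensors of cells in which the ratios of successive scales tend to infinity (\cite{AB}, \cite[Ch.~9]{M}). If $\ln g_n\to h$ and $h$ is odd, then $g_n(\one)\to1$ and the functions (10) tend to $e^h$. A diagonal choice of cells on a countable dense set of $\sigma$ completes the proof.

\sub{2. Two-phase operations.}

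Let $\phi$ be holomorphic for $|\im t|<\pi$ and real on the real axis, with $0\le\im\phi\le\pi$ for $\im t>0$. Then
$$
u,v\in\cS\quad\Longrightarrow\quad v+\phi(u-v)\in\cS. \eqno(11)
$$
This is a form of the classical two-variable theory \cite{M86,KA}. The function $f(s)=e^{\phi(\ln s)}$ is positive for $s>0$ and has $\im f\ge0$ in the upper half-plane. By \cite[Theorem 6.2]{SSV},
$$
f(s)=\alpha+\beta s+\int_{(0,\infty)}\frac{s}{s+\rho}\,d\mu(\rho),\qquad\alpha,\beta,\mu\ge0.
$$
So $e^vf(e^{u-v})=\alpha e^v+\beta e^u+\int\bigl(e^v:(e^u/\rho)\bigr)d\mu$, and (9) gives (11).

The choice $\phi=\theta t$, $0\le\theta\le1$, shows that {\it $\cS$ is convex}. Being closed, it also contains integral averages of its members. In particular, it contains the odd part of each member, and every $p\cdot b$ with $p$ a probability vector. The choice $\phi=k^{-1}\ln(1+e^{kt})$, applied repeatedly and combined with $h(b)\to-h(-b)$, gives
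$$
\pm\frac1k\ln\sum_jw_je^{\pm kb_j}\in\cS,\qquad 0<k\le1,\quad w_j>0. \eqno(12)
$$

\sub{3. The moment solutions.}

We have $\ln F_0=x\cdot b\in\cS$, and $\ln F_k$ is the odd part of (12) with $w=x$. Thus $F_k$ is realizable for $0\le k\le1$, for all $N$ and $x$.

Let $k>1$ and let all concentrations be positive. Apart from the case $N=2$, $x_1=x_2$, where every $F_k$ equals $\sqrt{\sigma_1\sigma_2}$, some $x_j\ne1/2$. Put $b_j=t$ and set the other $b_l$ to zero. Then
$$
e^{2kH}\,(x_je^{-kt}+1-x_j)=x_je^{kt}+1-x_j.
$$
At $kt=\I\pi+\ln[(1-x_j)/x_j]$ the right side vanishes and the bracket on the left does not. This point lies in $T$, so property 3) fails. The solutions with $k=2,3,\dots$ proposed in \cite{B} therefore have no exact model.

\sect{4. Log-periodic solutions and their superpositions}

Let $E$ be the hyperplane $\sum_jb_j=0$, and let $\Pi$ be the orthogonal projection on it, extended linearly to $\mathbb C^N$. A nonzero $\omega\in E$ can be written as
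$$
\omega=\lambda(p-q),\qquad\lambda=\lambda(\omega)=\frac12\sum_j|\omega_j|,
$$
where the probability vectors $p,q$ are its normalized positive and negative parts. Consider
$$
\phi(t)=\frac t2+\frac{\pi}{2\sinh\pi\lambda}\cos(\lambda t+\vartheta),\qquad\vartheta\in\R.
$$
Convexity of $\sinh$ gives $\pi\sinh\lambda y\le y\sinh\pi\lambda$ for $0\le y\le\pi$. Hence $0\le\im\phi\le\im t$ in the upper half of the strip. By (11) with $u=p\cdot b$ and $v=q\cdot b$,
$$
G_\omega(b)=\sum_j\frac{|\omega_j|}{2\lambda}\,b_j+\frac{\pi}{2\sinh\pi\lambda}\cos(\omega\cdot b+\vartheta)\in\cS. \eqno(13)
$$

We now average these functions. A similar use of Fourier modes and convexity is familiar from Barron's approximation theorem \cite{Ba}. Let $\mu$ be a finite positive measure on $E\setminus\{0\}$, and let $x$ be a probability vector. Then
$$
x\cdot b+\int\cos\bigl(\omega\cdot b+\vartheta(\omega)\bigr)d\mu\in\cS\quad\hbox{if}\quad
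\xi_j:=\int|\omega_j|\frac{\sinh\pi\lambda}{\pi\lambda}\,d\mu\le x_j\ \hbox{ for all }j. \eqno(14)
$$
Indeed, give $G_\omega$ the weight $(2/\pi)\sinh(\pi\lambda)\,d\mu$ and give $b_j$ the weight $x_j-\xi_j$. The first weights add up to $\sum\xi_j$, so the total weight is one. The average is the function in (14).

The factor $e^{\pi\lambda}$ in (14) matches the decay of Fourier transforms of functions analytic in $T$. Put
$$
r=\max(2,\lceil N/2\rceil).
$$
Appendix A derives from (14) a constant $\gamma_N>0$ with the following property. Let $\psi$ be holomorphic in $T$, real on $\R^N$ and unchanged by shifts along $\one$. Then
$$
|\partial^\alpha\psi(z)|\le\gamma_Ne^{-|\Pi\re z|}\quad(z\in T,\ |\alpha|\le r)\quad\Longrightarrow\quad\frac1N\sum_jb_j+\psi\in\cS. \eqno(15)
$$

\sect{5. Exact realization of solutions}

\noindent{\bf Statement I.} {\it For every $N\ge2$ and $0<\delta\le1/N$ there is $\eps>0$ with the following property. If a solution $H$ is holomorphic in $T$ and
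$$
\partial_jH\ge\delta\ \hbox{ on }\R^N\ \hbox{ for all }j,\qquad|\partial^\alpha H|\le\eps\ \hbox{ on }T\ \hbox{ for }2\le|\alpha|\le r, \eqno(16)
$$
then $H\in\cS$. Hence $F=e^H$ is realizable, with concentrations $\nabla H(0)$.}

\medskip

The tube is the same as in the necessary condition 3). For $N\le4$ the smallness condition concerns only second derivatives. The ratio of $F$ to $F_0$ need not be bounded, since $\nabla H$ may change by an amount of order one over a long range of contrasts.

\sub{1. Decomposition into localized parts.}

We write $F$ as a parallel connection of parts. Each part matters only near one set of ratios $\sigma_j/\sigma_l$, labelled by $a\in E$. The basic part is
$$
m(z)=\frac\delta2\sum_jz_j-(2-N\delta)\ln\sum_je^{-z_j/2}. \eqno(17)
$$
It is the average of $N^{-1}\sum z_j$ and $-2\ln\sum e^{-z_j/2}$ with weights $N\delta/2$ and $1-N\delta/2$. The second function belongs to $\cS$ by (12). So (15) and convexity give $m+\psi\in\cS$ whenever $2\psi/(N\delta)$ satisfies the conditions of (15).

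For a probability vector $p$ with all $p_j\ge\delta$, put $Z(p)=\int_Ee^{m(u)-p\cdot u}du$. By (5) and (16), $\nabla H(a)$ is such a vector. Define
$$
h_a(z)=H(a)+m(z-a)-\ln Z(\nabla H(a)),\qquad W_a=e^{h_a-H},\qquad R=\int_EW_a\,da. \eqno(18)
$$
If $H$ were linear we would have $R=1$. In general there is an error $1-R$, which we distribute among the parts with the Gaussian
$$
\Gamma(z)=\pi^{-(N-1)/2}\exp\Bigl(-\sum_j(\Pi z)_j^2\Bigr),\qquad\int_E\Gamma(b-a)\,da=1.
$$
Namely, we set
$$
\psi_a(z)=\ln\left[1+\bigl(1-R(z)\bigr)\frac{\Gamma(z-a)}{W_a(z)}\right]. \eqno(19)
$$
For real $b$ this gives the exact identity
$$
\int_Ee^{h_a+\psi_a}\,da=e^H\int_E\bigl[W_a+(1-R)\,\Gamma(b-a)\bigr]da=e^H. \eqno(20)
$$
Appendix B shows that these integrals converge and that, for small $\eps$, the function $\psi_a$ is holomorphic in $T$ with
$$
|\partial^\alpha\psi_a(z)|\le C(N,\delta)\,\eps\,e^{-|\Pi\re z-a|},\qquad|\alpha|\le r. \eqno(21)
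$$
By its definition $\psi_a$ is real on $\R^N$ and unchanged by shifts along $\one$. Choose $\eps$ so that also $C(N,\delta)\eps\le N\delta\gamma_N/2$. Then $m(b)+\psi_a(b+a)\in\cS$, and after a shift $h_a+\psi_a\in\cS$ for every $a$. By (9) and (20), $H\in\cS$. Since $H$ is odd, Statement I follows from Section 3.

\sub{2. Some consequences.}

1) Let $H=\ln F$ be any solution, not necessarily monotone, that is holomorphic in $T$ with bounded derivatives of orders $1,\dots,r$. Let all $x_j$ in $F_0$ be positive. Then $F_0^{1-t}F^t$ satisfies (16), and is realizable, for all small $|t|$. If $H$ has no holomorphic continuation to $T$, then $F_0^{1-t}F^t$ is realizable for no $t\ne0$. So the domain in Statement I is the right one.

2) Let a solution have $\partial_jH\ge\delta$, and a holomorphic continuation with bounded gradient to some tube $\eta T$, however thin. Then $F(\sigma_1^k,\dots,\sigma_N^k)^{1/k}$ is realizable for all small $k>0$. Indeed, by Cauchy's estimates the derivatives of $H(kz)/k$ of order $n\ge2$ are $O(k^{n-1})$ on $T$.

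3) Let $H$ be any solution for which $H-\delta\sum b_j$ is monotone. Its convolution with a centred Gaussian of width $s\ge1$ is an entire solution with first derivatives at least $\delta$ on $\R^N$. The derivatives of order $n\ge2$ are $O(s^{1-n})$ on $T$. To see this, put one derivative on $H$ and the rest on the Gaussian, and note that $\Pi\im z$ is bounded on $T$. The convolution thus satisfies (16) for some $s=s(N,\delta)$, and by (6) it differs from $H$ by $O(s)$. Hence $F$ is within a constant factor of a realizable function at all contrasts.

4) By (5), the weak-contrast expansion of a realizable $H$ to order $n$ is $x\cdot b+P(\Pi b)$, where $P$ is an odd polynomial without a linear term. For positive $x_j$, {\it every} sufficiently small such $P$ occurs. It is enough to apply Statement I to $x\cdot b+Q(\Pi b)\Gamma(b)$, where $Q$ is the Taylor polynomial of $P/\Gamma$ of degree $n$.

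\sect{6. Arbitrary monotone solutions at all contrasts}

Let $K=\max_j\sigma_j/\min_j\sigma_j$ be the contrast.

\medskip

\noindent{\bf Statement II.} {\it Let $F=e^H$ be any monotone solution, let $x$ be any set of positive concentrations, and put $\tau=\min_jx_j$. There is a function $G$, realizable with concentrations $x$, such that for all $\sigma\in(0,\infty)^N$
$$
\frac1\Lambda\le\frac{G(\sigma)}{F(\sigma)}\le\Lambda,\qquad\Lambda=\frac{22}{\tau}\,\bigl[3+2\log_2(2+\ln K)\bigr]^{N-2}. \eqno(22)
$$
If $F$ and $x$ are invariant under a group of permutations of the phases, $G$ can be chosen invariant too.}

\medskip

By homogeneity it is enough to build a network whose conductance is close to one on the surface $H=0$. The difficulty comes from regions where $H$ does not depend on some phase. There many of the parts used in Section 5 would conduct at the same time. We avoid this by comparing coordinates along a binary tree. The passage from such a search to a series-parallel expression follows the idea of Karchmer and Wigderson for monotone Boolean formulas \cite{KW}.

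\sub{1. A network separating two sets.}

Let $J$ be the set of integers from $1-2^M$ to $2^M-2$. Split it into its negative and nonnegative halves. From the nonnegative half split off the blocks $\{2^j-1,\dots,2^{j+1}-2\}$ one at a time, in the order $j=0,1,\dots$. Halve each block repeatedly down to single points. Treat the negative half in the same way, using the reflection $n\to-1-n$.

This gives a binary tree of intervals. A point of the $j$-th block lies in at most $2j+3$ of them. So the number of intervals containing $n$ is at most
$$
\ell(n)=3+2\log_2(1+|n|), \eqno(23)
$$
whatever the value of $M$.

Let $A,B\subset J^N$ have the property that
$$
\hbox{for every }a\in A\hbox{ and }c\in B\hbox{ there is }j\hbox{ with }a_j\ge c_j. \eqno(24)
$$
We claim that there is a network $g$ with
$$
\frac1{g(e^a)}\le Q_N(a)\quad(a\in A),\qquad g(e^c)\le Q_N(c)\quad(c\in B),\qquad Q_N(a)=4\prod_{j=3}^N\ell(a_j). \eqno(25)
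$$

Let first $N=2$. If $A$ is empty, take $g=w\sigma_1$ with small $w$. Otherwise take
$$
g=\sum_a\,(e^{-a_1}\sigma_1):(e^{-a_2}\sigma_2), \eqno(26)
$$
where the sum is over the minimal points of $A$ in the coordinatewise order. Sums of this kind are standard for concave functions of one variable \cite[Sec.~5.4]{BL}. Every point of $A$ lies above a minimal one, so $g\ge1/2$ there. At $c\in B$, each term is at most $e^{-(a_j-c_j)}$ for some $j$ with $a_j\ge c_j$. Distinct minimal points differ in both coordinates. Therefore $g(e^c)\le2\sum_{n\ge0}e^{-n}<4$.

Now let $N\ge3$ and assume the claim for $N-1$. For each interval $I$ of the tree we build a network $g_I$, which serves the points whose last coordinate is in $I$. For $I=\{n\}$ take $g_I=e^{-n}\sigma_N$, which equals one at those points.

Let $I$ be split into a lower part $I_-$ and an upper part $I_+$. If $a_N\in I_-$ and $c_N\in I_+$, the index in (24) must be less than $N$. So the induction hypothesis applies to the first $N-1$ coordinates of the sets
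$$
\{a\in A:a_N\in I_-\},\qquad\{c\in B:c_N\in I_+\}.
$$
It gives a network $f_I(\sigma_1,\dots,\sigma_{N-1})$. The single element $d_I=e^{-\min I_+}\sigma_N$ is at least one when $\ln\sigma_N\in I_+$, and at most one when $\ln\sigma_N\in I_-$. Put
$$
g_I=(g_{I_-}:f_I)+(d_I:g_{I_+}). \eqno(27)
$$
There are four cases:
$$
\begin{array}{lll}
a\in A,\ a_N\in I_-: & 1/g_I\le1/g_{I_-}+1/f_I & \le1/g_{I_-}+Q_{N-1}(a),\\[2pt]
a\in A,\ a_N\in I_+: & 1/g_I\le1/g_{I_+}+1/d_I & \le1/g_{I_+}+1,\\[2pt]
c\in B,\ c_N\in I_-: & g_I\le g_{I_-}+d_I & \le g_{I_-}+1,\\[2pt]
c\in B,\ c_N\in I_+: & g_I\le g_{I_+}+f_I & \le g_{I_+}+Q_{N-1}(c).
\end{array}
$$
Each interval containing the last coordinate thus contributes at most $Q_{N-1}$. By (23), the network $g=g_J$ satisfies (25).

\sub{2. Approximation of the solution.}

Take $A=\{a\in J^N:H(a)\ge0\}$ and $B=\{c\in J^N:H(c)\le0\}$. If $a_j<c_j$ for all $j$, then $H(c)>H(a)$ by (6). So (24) holds. Let $g$ be the network (25).

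Given $b$, shift it along $\one$ so that $H(b)=0$. This changes neither $K$ nor $g/F$. Since $H(0)=0$, (6) gives $\min b_j\le0\le\max b_j$, and hence $|b_j|\le\ln K$. For large $M$, rounding all coordinates of $b$ upwards gives a point of $A$, and rounding them downwards gives a point of $B$. Each rounding changes $\ln g$ by at most one. Therefore
$$
|\ln g(e^b)-H(b)|\le\ln\Bigl(4e\,\bigl[3+2\log_2(2+\ln K)\bigr]^{N-2}\Bigr). \eqno(28)
$$
The right side does not contain $M$. Along a subsequence $M\to\infty$, the functions $\ln g$ converge to some $h\in\cS$, which obeys (28) for all $b$. Since $H$ is odd and $K$ is unchanged by inversion, the odd part $h_0\in\cS$ of $h$ obeys (28) as well.

\sub{3. Concentrations and symmetry.}

The function $h_0$ is realizable with some concentrations $y$. Since $x_j\ge\tau\ge\tau y_j$, we can write $x=\tau y+(1-\tau)q$ with a probability vector $q$. We use $e^{h_0}$ as the host in Maxwell's formula:
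$$
\ln G=h_0+\phi(q\cdot b-h_0),\qquad\phi(t)=\ln\frac{(2-\tau)e^t+\tau}{\tau e^t+2-\tau}. \eqno(29)
$$
The fraction is a M\"obius function of $e^t$ preserving the upper half-plane, so (11) applies. Also $\phi$ is odd, $\phi'(0)=1-\tau$, and $|\phi|\le\ln(2/\tau)$ on the real axis. Thus $G$ is realizable, and its concentrations are $x$ by (7). Since $8e<22$, (22) follows from (28).

Averaging $\ln G$ over a symmetry group of $F$ and $x$ preserves membership in $\cS$, oddness, the concentrations and (22). This proves Statement II.

The power of $\tau$ in (22) cannot be improved. Take $F=\sigma_1$, $x_1=\tau$ and $\sigma=(1/\tau,1,\dots,1)$. Any realizable $G$ has $G\le\langle\sigma\rangle\le2$, so $F/G\ge1/(2\tau)$.

Statement II also determines all high-contrast exponents. Suppose that $\sigma_e(s^{b_1},\dots,s^{b_N})=s^{\kappa(b)+o(1)}$ as $s\to\infty$, for every $b$. Then $\kappa$ is a monotone solution with $\kappa(tb)=t\kappa(b)$ for $t>0$. Conversely, (22) with $H=\kappa$ shows that every such $\kappa$ occurs, at any positive concentrations.

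\sect{7. Self-dual laws and absence of other exact relations}

The formulas of \cite{B} are given for all $N$ and $x$ at once. They are symmetric in the pairs $(\sigma_j,x_j)$, and they reduce properly when two phases coincide or one is absent. In other words, they depend only on the distribution $P$ of $b=\ln\sigma$. We call such a function $\sigma_e(P)$ a {\it realizable law} if it is realizable for every $N$ and $x$.

Any odd $h\in\cS$ in $n$ variables, for instance any function from Statement I, generates the law
$$
\ln\sigma_e(P)=\sum_{j_1,\dots,j_n=1}^Nx_{j_1}\cdots x_{j_n}\,h(b_{j_1},\dots,b_{j_n}). \eqno(30)
$$
It is realizable because it is odd, belongs to $\cS$ by convexity, and has gradient $x$ at the origin.

Homogeneity links the values of a law at translates of $P$. Duality links the values at $P$ and at its reflection $P^-$. When $P^-$ is a translate of $P$, the two together give the exact fixed-point values of \cite{D,B}. No other identities exist.

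\medskip

\noindent{\bf Statement III.} {\it Let $P_1,\dots,P_L$ have finite supports, and let no two of the $2L$ distributions $P_l,P_l^-$ be translates of each other. Then for all sufficiently small real $t_1,\dots,t_L$ there is a realizable law with}
$$
\ln\sigma_e(P_l)=\langle b\rangle_{P_l}+t_l,\qquad l=1,\dots,L. \eqno(31)
$$

To prove this, take a real tuple $\omega=(\omega_1,\dots,\omega_n)$ of any length with zero sum, and put
$$
\chi_\omega(P)=\prod_{\nu=1}^n\langle e^{\I\omega_\nu b}\rangle_P. \eqno(32)
$$
By (14), $h=n^{-1}\sum b_\nu+\beta\sin(\omega\cdot b)$ is in $\cS$ for small $|\beta|$. Its law (30) is $\langle b\rangle+\beta\im\chi_\omega$. By convexity, finitely many such terms with small coefficients can be used together. It remains to show that the vectors $(\im\chi_\omega(P_l))_{l\le L}$ span $\R^L$.

The product of two functions (32) is again of this form. So their complex span, restricted to the $2L$ given distributions, is an algebra containing the constants. For $\omega=(s,-s/n,\dots,-s/n)$, with $n$ equal entries, $\chi_\omega(P)$ tends to $\langle e^{\I s(b-\langle b\rangle)}\rangle_P$ as $n\to\infty$. These limits determine $P$ up to a translation. The algebra therefore separates the $2L$ distributions, and so it contains every function on this finite set.

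Suppose that $\sum_l\beta_l\im\chi_\omega(P_l)=0$ for all $\omega$. Since $\chi_\omega(P^-)=\overline{\chi_\omega(P)}$, we get $\sum_l\beta_l[f(P_l)-f(P_l^-)]=0$ for every function $f$. Hence all $\beta_l=0$, which proves Statement III.

\sect{8. Conclusions}

We have studied which solutions of the duality relation are effective conductivities of two-dimensional isotropic systems. For any number of phases:

(1) every solution that is analytic in the physical domain and satisfies (16) is realized exactly, as a limit of hierarchical parquets;

(2) up to a factor of order $(\ln\ln K)^{N-2}$, the effective conductivities are precisely the monotone solutions;

(3) self-dual laws obey no exact relations beyond scaling and duality, and the moment law $F_k$, $k\ge0$, is realizable if and only if $k\le1$.

Two questions remain open for $N\ge3$. We have not found the exact boundary of the realizable set, because (16) is only a sufficient condition. We also do not know whether the double logarithm in (22) can always be replaced by a constant, as it can when all $\partial_jH$ have a positive lower bound.

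\sect{Appendix A. Fourier estimate}

Here we prove (15). Let $\psi$ obey its bound with a constant $\gamma$, and write $\psi(b)=\int_E\hat\psi(\omega)e^{\I\omega\cdot b}d\omega$. The constants $C$ in this appendix depend only on $N$.

Let $y\in E$ and $\I y\in T$. The exponential decay allows a shift of the contour, so $\psi(\cdot+\I y)$ has the transform $\hat\psi(\omega)e^{-\omega\cdot y}$. Plancherel's theorem, applied to the derivatives up to order $r$, gives
$$
\int_E(1+|\omega|^2)^r|\hat\psi|^2e^{-2\omega\cdot y}\,d\omega\le C\gamma^2. \eqno(A1)
$$
Take $y=-(\theta\pi/2)\Pi s$, with $0<\theta<1$ and $s\in\{-1,1\}^N$. The largest value of $-\omega\cdot y$ over $s$ is $\theta\pi\lambda(\omega)$. Summing (A1) over $s$ and letting $\theta\to1$, we obtain
$$
\int_E(1+|\omega|^2)^r|\hat\psi|^2e^{2\pi\lambda}\,d\omega\le C\gamma^2. \eqno(A2)
$$
Since $2r>N-1=\dim E$, the Cauchy--Schwarz inequality gives $\int|\hat\psi|e^{\pi\lambda}d\omega\le C\gamma$.

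As $\psi$ is real, it is the integral in (14) with $d\mu=|\hat\psi|d\omega$ and $\vartheta=\arg\hat\psi$. From $|\omega_j|\le\lambda$ we get $\xi_j\le C\gamma$. So (14) holds with $x_j=1/N$ once $\gamma\le1/(CN)$.

\sect{Appendix B. Estimates for the decomposition}

Here we prove (21). We assume $\eps\le1$, and the constants $C$ depend only on $N$ and $\delta$. Let $\Delta$ be the set of probability vectors with all $p_j\ge\delta$.

1) In $T$ the arguments of the numbers $e^{-z_j/2}$ differ by less than $\pi/2$. Hence
$$
\max_j|e^{-z_j/2}|\le\Bigl|\sum_je^{-z_j/2}\Bigr|\le N\max_j|e^{-z_j/2}|. \eqno(B1)
$$
So $m$ is holomorphic in the convex domain $T$. Its derivatives are polynomials in the ratios $e^{-z_j/2}/\sum_le^{-z_l/2}$, and are therefore bounded.

For $u\in E$ and $\I y\in T$, (B1) gives
$$
-C\le\re m(u+\I y)-(1-N\delta/2)\min_ju_j\le0.
$$
For $p\in\Delta$ we have $p\cdot u=\sum_j(p_j-\delta)u_j\ge(1-N\delta)\min_ju_j$. Also $\min_ju_j\le-|u|/N$ on $E$. It follows that
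$$
-C-C|u|\le\re m(u+\I y)-p\cdot u\le-\delta|u|/2. \eqno(B2)
$$
In particular, $\ln Z$ is bounded and Lipschitz on $\Delta$.

2) Fix a point $z^0=b+\I y\in T$. The functions $W_a$, $R$, $\Gamma$ and $\psi_a$ are unchanged by complex shifts along $\one$, so we may take $b,y\in E$. Then $|y|\le C$. Put $u=b-a$ and $p=\nabla H(b)$. Keeping this $p$ fixed, define
$$
\Phi_a(z)=m(z-a)-p\cdot(z-a)-\ln Z(p).
$$
By (B2) the integral $\int_Ee^{\Phi_a(z)}da$ is holomorphic in $T$. It equals one for real $z$, and hence everywhere in $T$. We have $W_a=e^{\Phi_a+D_a}$, where
$$
D_a(z)=H(a)+p\cdot(z-a)-H(z)+\ln Z(p)-\ln Z(\nabla H(a)).
$$
Taylor's formula about $b$ and (16) give
$$
|D_a(z^0)|\le C\eps(1+|u|^2),\qquad|\partial^\alpha D_a(z^0)|\le C\eps\quad(1\le|\alpha|\le r). \eqno(B3)
$$
They also give $\re H(z^0)=H(b)+O(\eps)$. By the mean value theorem, $H(b)-H(a)=q\cdot u$ for some $q\in\Delta$. So (B2), applied with $q$, yields
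$$
C^{-1}e^{-C|u|}\le|W_a(z^0)|\le Ce^{-\delta|u|/2}. \eqno(B4)
$$
In particular, the integral $R$ converges and is holomorphic in $T$.

3) By (B2), the upper bound in (B4) also holds for $e^{\Phi_a}$. It therefore holds for $e^{\Phi_a+sD_a}$ with $0\le s\le1$. The derivatives of $\Phi_a+sD_a$ of orders $1,\dots,r$ are bounded at $z^0$. Differentiating the identity
$$
W_a-e^{\Phi_a}=\int_0^1D_a\,e^{\Phi_a+sD_a}\,ds
$$
and using (B3), we find
$$
|\partial^\alpha(W_a-e^{\Phi_a})(z^0)|\le C\eps(1+|u|^2)e^{-\delta|u|/2},\qquad|\alpha|\le r.
$$
Integration over $a$ gives, at every $z^0\in T$,
$$
|\partial^\alpha(R-1)|\le C\eps,\qquad|\alpha|\le r. \eqno(B5)
$$

4) At $z^0$, the function $1/W_a$ and its derivatives up to order $r$ are at most $Ce^{C|u|}$, by (B3) and (B4). The function $\Gamma(z-a)$ and its derivatives up to order $r$ are at most $C(1+|u|)^re^{-|u|^2}$. Together with (B5), this shows that $V_a=(1-R)\Gamma(z-a)/W_a$ satisfies
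$$
|\partial^\alpha V_a(z^0)|\le C\eps\,e^{-|u|},\qquad|\alpha|\le r.
$$
For small $\eps$ we have $|V_a|\le1/2$ throughout $T$. Then $\psi_a=\ln(1+V_a)$ is holomorphic and obeys the same bound with a larger constant. This is (21).

\end{document}
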